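\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Commutator Width of Simple Locally Finite Groups and Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every element of a non-abelian finite simple group is a commutator. This paper asks how much of that statement survives for simple groups that are only locally finite.

We show that no bound survives: every positive integer, and also infinity, is the commutator width of a countable simple locally finite group. Moreover, there is one such group whose ultrapower retracts onto every finite group. In this group every non-trivial word has infinite width, unless it is surjective on all groups.

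We also solve the corresponding problem for Lie algebras. Over any field, every positive integer, and also infinity, is the bracket width of a simple locally finite-dimensional Lie algebra.
\end{abstract}

\section{Introduction}

\subsection{Background and Main Results}

Expressing the elements of a simple group as short products of commutators is a classical problem. The commutator width of a perfect group is the least $n$ such that every element is a product of $n$ commutators. Ore's conjecture, proved by Liebeck, O'Brien, Shalev and Tiep \cite{LOST10}, says that non-abelian finite simple groups have width $1$. Larsen, Shalev and Tiep \cite{LST11} showed further that any non-trivial word has width at most $2$ in all large enough non-abelian finite simple groups.

Infinite simple groups can behave differently. Barge and Ghys \cite{BG92} found simple groups of infinite commutator width. Muranov gave finitely generated examples, as well as examples of arbitrarily large finite width \cite{Mu07}, and later examples with vanishing stable commutator length \cite{Mu10}. Caprace and Fujiwara \cite{CF10} gave finitely presented examples. Coulon and Fournier-Facio \cite{CFF25} constructed simple torsion-free groups with the same positive theory as a free group. These results rest on quasimorphisms or on small cancellation, and all the groups contain elements of infinite order.

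Between these two situations lie the simple locally finite groups, whose finitely generated subgroups are all finite. For an infinite group $G$ of this kind, there are two natural questions.

\begin{enumerate}
\item (Strong version) Is every element of $G$ a commutator?
\item (Weak version) Does $G$ at least have finite commutator width?
\end{enumerate}

Both answers are positive when $G$ is a directed union of finite simple groups. This covers the finitary alternating groups, the simple groups of Lie type over locally finite fields, and Hall's universal group. Not every simple locally finite group is such a union \cite{ZS81}. Still, if $G$ is countable, then it is the union of a chain of finite subgroups, each of which embeds in a simple quotient of the next \cite{KW73}. Also, quasimorphisms give no obstruction, since they are bounded on torsion groups. We have not found either question answered in the literature.

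We show that both answers are negative, and we determine all possible widths. Below, $\cl_H(h)$ is the commutator length of $h$ in $H$, taken to be $\infty$ when $h\notin H'$.

\begin{thm}
\label{thm:finite}
Let $n$ be a positive integer and let $H$ be a finite group. Then $H$ is a subgroup of a countably infinite simple locally finite group $G$ of commutator width exactly $n$, such that
\[
\cl_G(h)=\min\{\cl_H(h),n\}\qquad\text{for all }h\in H.
\]
\end{thm}

We know of no earlier construction of simple groups of each prescribed finite width, even without local finiteness. Infinite width is a consequence of a much stronger statement.

\begin{thm}
\label{thm:ultra}
There is a countable simple locally finite group $G$ with the following property. For every non-principal ultrafilter $\omega$ on $\N$, every countably based profinite group, and in particular every finite group, is a retract of the ultrapower $G^\omega$.
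\end{thm}

Call a word \emph{universal} if its exponent sums have greatest common divisor $1$. Such a word is surjective on every group.

\begin{cor}
\label{cor:words}
The group $G$ of Theorem~\ref{thm:ultra} can be chosen to satisfy the following.
\begin{enumerate}
\item Every non-trivial word that is not universal has infinite width in $G$. In particular, $G$ has infinite commutator width.
\item Every positive first-order sentence true in $G$ is true in all finite groups. For positive $\forall\exists$ sentences the converse also holds.
\item For each $k$, some finite subgroup of $G$ lies in no $k$-generated subgroup.
\end{enumerate}
\end{cor}

The theorems of Ore and Waring type above are positive $\forall\exists$ sentences. So the second statement says that such a theorem holds for all simple locally finite groups only if it already holds for all finite groups.

There is a parallel problem for Lie algebras. The bracket width of a perfect Lie algebra is the least $n$ such that every element is a sum of $n$ brackets. Finite-dimensional complex simple Lie algebras have width $1$ by a theorem of Brown \cite{Br63}. Dubouloz, Kunyavski\u{\i} and Regeta \cite{DKR21} found simple Lie algebras of polynomial vector fields of width greater than $1$, and raised the question of how large the width of a simple Lie algebra can be. We give a complete answer.

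\begin{thm}
\label{thm:lie}
Let $F$ be any field and let $n\in\{1,2,3,\dots\}\cup\{\infty\}$. Then there is a simple locally finite-dimensional Lie algebra over $F$, of countable dimension, whose bracket width is exactly $n$.
\end{thm}

Over $\mathbb{C}$, a simple Lie algebra of infinite width can also be extracted from Robert's simple $C^*$-algebra \cite{Ro15}, using Herstein's theorem on the Lie structure of simple rings \cite{He69}. The new features of Theorem~\ref{thm:lie} are the exact finite values, the local finiteness and the arbitrary field.

Our proofs are built on an idea of Nahlus and Yang \cite{NY21}, who showed that every finite group is a quotient of an ultraproduct of finite perfect groups. They use actions in which any boundedly many elements preserve a common functional, although the whole group preserves none. An ultrafilter then merges these local choices into a single homomorphism. Closely related wreath products were used earlier by Nikolov \cite{Ni16} to obtain large verbal width in finite groups; see also Section~1 of \cite{Se18}.

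We add two ingredients. First, we twist the embedding of a finite group into such a wreath product, so that each of its non-trivial elements normally generates it while the local homomorphisms survive. This lets us iterate, and the limit is simple. Second, we tune the action so that any $2n-1$ elements have a common fixed point, while $2n$ elements suffice to solve the commutator equation. This gives exact widths. For other constructions of simple locally finite groups from wreath products, see Meierfrankenfeld \cite{Me95}.

None of our proofs depends on the classification of finite simple groups.

\subsection{Outline of the paper}

Section~\ref{sec:groups} proves Theorem~\ref{thm:finite}, in the following steps.

\begin{itemize}
\item In Section~\ref{subsec:retract}, we define $k$-retracts, which are subgroups that look like retracts to any $k$ further elements.
\item In Section~\ref{subsec:reduction}, we reduce the theorem to two embedding lemmas for finite groups.
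\item In Section~\ref{subsec:wreath}, we obtain $k$-retracts from common fixed points.
\item In Sections~\ref{subsec:first} and~\ref{subsec:second}, we construct the two embeddings.
\end{itemize}

Section~\ref{sec:ultra} iterates the first embedding with $k$ tending to infinity, and merges the resulting local retractions along an ultrafilter. This gives Theorem~\ref{thm:ultra} and Corollary~\ref{cor:words}.

Section~\ref{sec:lie} proves Theorem~\ref{thm:lie}. There a common fixed point is replaced by a common kernel of small codimension.

\subsection{Notations and Conventions}

Groups act on the right. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. A subgroup $H\le P$ is a retract if some homomorphism $P\to H$ is the identity on $H$. Such a homomorphism is called a retraction. We also call a group a retract of $P$ if it is isomorphic to such a subgroup. No continuity is required.

For a word $w$, the subgroup $w(G)$ is generated by the values of $w$. The width of $w$ is the least $f$ such that every element of $w(G)$ is a product of at most $f$ values of $w$ and their inverses. It is $\infty$ if there is no such $f$. A first-order sentence is positive if it is built from equations using only $\wedge$, $\vee$, $\forall$ and $\exists$.

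We write $\prod_{n\to\omega}G_n$ for an ultraproduct, and $G^\omega$ when all the factors equal $G$. A profinite group is countably based if it is the inverse limit of a sequence of finite groups.

\section{Simple groups of prescribed commutator width}
\label{sec:groups}

\subsection{Local retracts}
\label{subsec:retract}

\begin{defn}
Let $H\le P$ and let $k$ be a positive integer. We say that $H$ is a \emph{$k$-retract} of $P$ if $H$ is a retract of $\langle H,Y\rangle$ for every $Y\subseteq P$ with $|Y|\le k$.
\end{defn}

A retract is a $k$-retract for every $k$, and a $(k+1)$-retract is a $k$-retract.

\begin{lem}
\label{lem:retract}
The following statements hold.
\begin{enumerate}
\item If $H$ is a $k$-retract of $P$ and $P$ is a $k$-retract of $R$, then $H$ is a $k$-retract of $R$.
\item If $H_0\le H_1\le\cdots$ and each $H_j$ is a $k$-retract of $H_{j+1}$, then $H_0$ is a $k$-retract of $\bigcup_jH_j$.
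\item Suppose $H$ is a $k$-retract of $P$, and $h\in H$ is a product of $j$ commutators in $P$, where $2j\le k$. Then $h$ is a product of $j$ commutators in $H$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y\subseteq R$ with $|Y|\le k$. Choose retractions $\rho:\langle P,Y\rangle\to P$ and $\sigma:\langle H,\rho(Y)\rangle\to H$. Since $\rho$ maps $\langle H,Y\rangle$ onto $\langle H,\rho(Y)\rangle$, the composite $\sigma\circ\rho$ retracts $\langle H,Y\rangle$ onto $H$. This proves the first statement.

The second follows, because a finite subset of the union lies in some $H_j$. For the third, let $Y$ consist of the entries of the $j$ commutators, and apply a retraction $\langle H,Y\rangle\to H$ to the equation for $h$.
\end{proof}

\subsection{Reduction to two embeddings}
\label{subsec:reduction}

We need one embedding that moves a finite group towards simplicity, and one that shortens its elements. Their constructions are postponed to Sections~\ref{subsec:first} and~\ref{subsec:second}.

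\begin{lem}
\label{lem:first}
Let $H$ be a finite group and let $k$ be a positive integer. Then $H$ is a proper subgroup of a finite group $W$ such that:
\begin{enumerate}
\item $H$ is a $k$-retract of $W$;
\item the normal closure in $W$ of any non-trivial element of $H$ contains $H$.
\end{enumerate}
\end{lem}

\begin{lem}
\label{lem:second}
Let $H$ be a finite group and let $n$ be a positive integer. Then $H$ is a subgroup of a finite group $W$ such that:
\begin{enumerate}
\item $H$ is a $(2n-1)$-retract of $W$;
\item every element of $H$ is a product of $n$ commutators in $W$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Set $H_0=H\times\Z/2\Z$. For even $j$, obtain $H_{j+1}$ from $H_j$ by Lemma~\ref{lem:first} with $k=2n-1$. For odd $j$, obtain it by Lemma~\ref{lem:second}. Then $G=\bigcup_jH_j$ is countably infinite and locally finite.

Let $1\ne g\in G$. For all large even $j$ we have $g\in H_j$, so the normal closure of $g$ contains $H_j$. Hence $G$ is simple. Every element of $G$ lies in some $H_j$ with $j$ odd, so it is a product of $n$ commutators.

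In particular, $\cl_G(h)\le\min\{\cl_{H_0}(h),n\}$ for $h\in H_0$. By Lemma~\ref{lem:retract}, $H_0$ is a $(2n-1)$-retract of $G$. So if $\cl_G(h)<n$, then $\cl_{H_0}(h)\le\cl_G(h)$. Therefore
\[
\cl_G(h)=\min\{\cl_{H_0}(h),n\}\qquad\text{for all }h\in H_0.
\]
On $H$, the functions $\cl_{H_0}$ and $\cl_H$ agree. The generator of $\Z/2\Z$ is not in $H_0'$, so its commutator length in $G$ is exactly $n$.
\end{proof}

\subsection{Wreath products and fixed points}
\label{subsec:wreath}

Let $H$ be a finite group, and let a finite group $B$ act on a non-empty finite set $\Omega$. Then $B$ acts on the group $H^\Omega$ of functions by $f^b(\xi)=f(\xi b^{-1})$. Let $W=B\ltimes H^\Omega$ be the wreath product. We write its elements as $bf$, so that
\[
(bf)(b'f')=bb'f^{b'}f'.
\]
For $h\in H$, let $\bar h\in H^\Omega$ be the constant function with value $h$. It commutes with $B$. Hence any homomorphism $\iota:H\to B$ gives an injective homomorphism
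\[
\epsilon:H\to W,\qquad \epsilon(h)=\iota(h)\bar h.
\]

\begin{prop}
\label{prop:fixed}
Suppose that for any $b_1,\dots,b_k\in B$, some point of $\Omega$ is fixed by $b_1,\dots,b_k$ and by $\iota(H)$. Then $\epsilon(H)$ is a $k$-retract of $W$.
\end{prop}
\begin{proof}
Take $b_1f_1,\dots,b_kf_k\in W$, and let $\xi$ be a point as in the hypothesis. Let $B_\xi$ be its stabilizer. The subgroup $B_\xi\ltimes H^\Omega$ contains $\epsilon(H)$ and the $k$ given elements.

For $b\in B_\xi$ we have $f^b(\xi)=f(\xi)$. So $bf\mapsto f(\xi)$ is a homomorphism from this subgroup to $H$. It sends $\epsilon(h)$ to $h$, and composing it with $\epsilon$ gives the required retraction.
\end{proof}

The whole group $B$ will have long orbits, and we use them through the next lemma.

\begin{lem}
\label{lem:constant}
Let $h\in H$ and $M=\langle h\rangle^\Omega$. If the order of $h$ divides the size of every $B$-orbit in $\Omega$, then $\bar h\in[M,B]$.
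\end{lem}
\begin{proof}
Let $\delta_\xi\in M$ take the value $h$ at $\xi$ and the value $1$ elsewhere. Since $\delta_\xi^{\,b}=\delta_{\xi b}$, the image of $\delta_\xi$ in the abelian group $M/[M,B]$ depends only on the orbit of $\xi$. Now $\bar h=\prod_{\xi\in\Omega}\delta_\xi$. An orbit $O$ containing $\xi$ contributes the image of $\delta_\xi^{|O|}=1$ to this product. So $\bar h$ has trivial image.
\end{proof}

\subsection{Constructing the first embedding}
\label{subsec:first}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Embed $H$ in a non-abelian finite simple group $S$, for example the alternating group of degree $|H|+4$. Set $t=|S|^k+1$ and $B=S^t$, and let $\iota:H\to B$ be the diagonal embedding.

For $1\le i<j\le t$, let $\Omega_{ij}$ be a copy of $S$, on which $(s_1,\dots,s_t)\in B$ acts by
\[
\xi\mapsto s_i^{-1}\xi s_j.
\]
Let $\Omega$ be the disjoint union of the sets $\Omega_{ij}$. These are the orbits of $B$, and each has size $|S|$. Form $W$ and $\epsilon$ as in Section~\ref{subsec:wreath}. We shall check the two properties for the proper subgroup $\epsilon(H)\simeq H$.

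Take $b_1,\dots,b_k\in B$. For each index $i$, their $i$-th coordinates form an element of $S^k$. Since $t>|S|^k$, two indices $i<j$ give the same element. Then the point $1\in\Omega_{ij}$ is fixed by $b_1,\dots,b_k$. It is also fixed by the diagonal subgroup $\iota(H)$. By Proposition~\ref{prop:fixed}, $\epsilon(H)$ is a $k$-retract of $W$.

Now let $1\ne g\in H$, and let $N$ be the normal closure of $\epsilon(g)$ in $W$. As $\bar g$ commutes with $B$, we have
\[
[\iota(g),b]=[\epsilon(g),b]\in N\cap B\qquad\text{for all }b\in B.
\]
The group $S$ has trivial center. So each factor of $B=S^t$ contains an element $b$ for which this commutator is non-trivial, and the commutator lies in the same factor. Thus the normal subgroup $N\cap B$ of $B$ meets every simple factor non-trivially. Hence $B\le N$.

Finally, let $h\in H$ and $M=\langle h\rangle^\Omega$. The order of $h$ divides $|S|$, so Lemma~\ref{lem:constant} gives $\bar h\in[M,B]\le N$. Therefore $\epsilon(h)=\iota(h)\bar h\in N$.
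\end{proof}

\begin{rem}
The normal closure of $B$ in $W$ is perfect, since it is generated by perfect subgroups, and it contains $\epsilon(H)$. So every finite group is a $k$-retract of a finite perfect group, for every $k$. Together with the argument of Section~\ref{subsec:consensus}, this recovers the theorem of Nahlus and Yang without the solution of the restricted Burnside problem.
\end{rem}

\subsection{Constructing the second embedding}
\label{subsec:second}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Let $e\ge2$ be a multiple of $|H|$. Let $B=(\Z/e\Z)^{2n}$, with standard generators $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$. Let $X$ be the set of surjective homomorphisms $B\to\Z/e\Z$. We let $B$ act on $\Omega=X\times\Z/e\Z$ by
\[
(\chi,r)b=(\chi,r+\chi(b)).
\]
Every orbit has size $e$. Take $\iota$ to be trivial, so that $\epsilon(h)=\bar h$.

Take any $2n-1$ elements of $B$ and lift them to $\Z^{2n}$. There is a non-zero integer vector orthogonal to all the lifts, and we may assume that its entries have greatest common divisor $1$. Its reduction modulo $e$ defines some $\chi\in X$ that kills the given elements. So they all fix the point $(\chi,0)$. By Proposition~\ref{prop:fixed}, $\epsilon(H)$ is a $(2n-1)$-retract of $W$.

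Now fix $h\in H$ and set $M=\langle h\rangle^\Omega$. Both $M$ and $B$ are abelian. So for each $b\in B$, the set $[M,b]=\{[f,b]\mid f\in M\}$ is a $B$-invariant subgroup of $M$. Put
\[
U=\prod_{i=1}^n[M,\alpha_i][M,\beta_i].
\]
The generators of $B$ act trivially on $M/U$, so $[M,B]\le U$. By Lemma~\ref{lem:constant}, we have $\bar h\in U$. Hence there are $f_i,f_i'\in M$ with
\[
\bar h=\prod_{i=1}^n[f_i,\beta_i]\,[f_i',\alpha_i]^{-1}.
\]
For $\alpha,\beta\in B$ and $f,f'\in M$, we compute
\[
[\alpha f,\beta f']=(\beta f'\alpha f)^{-1}(\alpha f\beta f')=(f'^{\alpha}f)^{-1}f^{\beta}f'=[f,\beta]\,[f',\alpha]^{-1}.
\]
Therefore $\bar h=\prod_{i=1}^n[\alpha_if_i,\beta_if_i']$ is a product of $n$ commutators in $W$.
\end{proof}

\section{Ultrapowers of a simple locally finite group}
\label{sec:ultra}

\subsection{Constructing the group $G$}

Let $F_n$ be the direct product of all groups of order at most $n+1$, one from each isomorphism class. Set $H_1=F_1$. Given $H_n$, let $W_n\ge H_n$ be the group provided by Lemma~\ref{lem:first} with $k=n$, and set $H_{n+1}=W_n\times F_{n+1}$. Throughout this section, $G=\bigcup_nH_n$.

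\begin{prop}
\label{prop:G}
The group $G$ is countable, simple and locally finite. Every group of order at most $n+1$ is isomorphic to an $n$-retract of $G$.
\end{prop}
\begin{proof}
A non-trivial element of $G$ lies in $H_n$ for all large $n$, and then its normal closure contains $H_n$. So $G$ is simple. It is clearly countable and locally finite.

For $j\ge n$, the group $H_j$ is an $n$-retract of $W_j$, which is a retract of $H_{j+1}$. By Lemma~\ref{lem:retract}, $H_n$ is an $n$-retract of $G$. Every group of order at most $n+1$ is a direct factor of $H_n$, so one more application of that lemma finishes the proof.
\end{proof}

\subsection{The existence of the retraction}
\label{subsec:consensus}

The last step of the following proof is the ``consensus'' construction of \cite{NY21}, applied to partially defined homomorphisms.

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
Let $K$ be the inverse limit of finite groups $1=K_0\leftarrow K_1\leftarrow\cdots$ along surjective maps. Let $j(n)$ be the largest $j\le n$ with $|K_j|\le n+1$. Then $j(n)\to\infty$. By Proposition~\ref{prop:G}, we can identify $K_{j(n)}$ with an $n$-retract $E_n$ of $G$. Set
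\[
E=\prod_{n\to\omega}E_n\le G^\omega.
\]

The projections $K\to K_{j(n)}$ define a homomorphism $\sigma:K\to E$. In the other direction, fix $j$. The maps $E_n\to K_j$ are defined for all large $n$, and $K_j$ is finite, so their ultralimit is a homomorphism $E\to K_j$. These homomorphisms are compatible, and so they define $\lambda:E\to K$. By construction, $\lambda\circ\sigma$ is the identity of $K$. It is therefore enough to extend $\lambda$ to $G^\omega$.

Let $Y$ be a finite subset of $G^\omega$. Choose a representing sequence for each element of $Y$, and let $Y_n\subseteq G$ be the set of their $n$-th terms. For $n\ge|Y|$ there is a retraction $\langle E_n,Y_n\rangle\to E_n$. Since $\omega$ is non-principal, these induce a retraction
\[
\rho_Y:\langle E,Y\rangle\to E.
\]
So $\phi_Y=\lambda\circ\rho_Y$ extends $\lambda$ to $\langle E,Y\rangle$.

Let $I$ be the set of finite subsets of $G^\omega$. The sets $\{Y\in I\mid x\in Y\}$, for $x\in G^\omega$, have the finite intersection property. Let $\U$ be an ultrafilter on $I$ containing all of them. For each $x\in G^\omega$, the element $\phi_Y(x)$ is defined for $\U$-almost all $Y$. As $K$ is compact and Hausdorff, we may set
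\[
\phi(x)=\lim_{Y\to\U}\phi_Y(x)\in K.
\]
For any $x,y\in G^\omega$, we have $\phi_Y(xy)=\phi_Y(x)\phi_Y(y)$ for $\U$-almost all $Y$. Multiplication in $K$ is continuous, so $\phi$ is a homomorphism. It extends $\lambda$, because each $\phi_Y$ does. Hence $\sigma\circ\phi$ is a retraction of $G^\omega$ onto $\sigma(K)\simeq K$.
\end{proof}

\subsection{Words and positive sentences}

\begin{proof}[Proof of Corollary~\ref{cor:words}]
We start with the second statement. A sentence true in $G$ is true in $G^\omega$ by \L o\'s's theorem, and positive sentences pass to quotients. So by Theorem~\ref{thm:ultra}, a positive sentence true in $G$ is true in every finite group. Conversely, suppose a positive $\forall\exists$ sentence holds in all finite groups. Any values in $G$ of the universal variables lie in a finite subgroup, and witnesses can be found in that subgroup.

For the first statement, let $w$ be non-trivial and not universal. Free groups are residually finite, and $G$ contains a copy of every finite group, so $w(G)\ne1$. By simplicity, $w(G)=G$. Suppose $w$ has finite width $f$ in $G$. Then $G$ satisfies the positive sentence saying that each element is a product of at most $f$ values of $w$ and their inverses. So every finite group satisfies it too. But some prime $p$ divides all the exponent sums of $w$, and then $w$ vanishes on $\Z/p\Z$. This is a contradiction.

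For the third statement, use Proposition~\ref{prop:G} to find a $k$-retract $E\simeq(\Z/2\Z)^{k+1}$ of $G$. If $E\le\langle Y\rangle$ with $|Y|\le k$, then $E$ is a quotient of $\langle E,Y\rangle=\langle Y\rangle$. This is impossible, since $E$ cannot be generated by $k$ elements.
\end{proof}

\section{Simple Lie algebras of prescribed bracket width}
\label{sec:lie}

We follow the same plan, with rank in place of fixed points. Our building blocks are matrix analogues of the perfect groups with large center in \cite{HP89}. We embed each block in the next by taking many copies of its natural module and placing a single copy differently. This device is modelled on Villadsen's $C^*$-algebras \cite{Vi98}, which also underlie \cite{Ro15}. Simple Lie algebras that are unions of non-semisimple finite-dimensional ones go back to Bahturin and Strade \cite{BS95}.

\subsection{Constructing the algebras $L(v,m)$}

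Fix a field $F$. Call an integer $v$ \emph{admissible} if $v\ge3$ and $v\ne0$ in $F$. For such $v$, the Lie algebra $\mathfrak{sl}_v(F)$ is simple, and it contains no non-zero scalar matrix.

For $v$ admissible and $m\ge0$, let $L(v,m)$ be the Lie algebra of matrices over $F$ of the form
\[
x=\begin{pmatrix}0&X_x&Z_x\\0&A_x&Y_x\\0&0&0\end{pmatrix},\qquad \tr A_x=0,
\]
where the diagonal blocks have sizes $m,v,m$. We call $A_x$ the middle block and $Z_x$ the corner. The \emph{density} of $x$ is $d(x)=\rk(x)/v$. The matrix product of two elements is
\begin{equation}
\label{eq:product}
ab=\begin{pmatrix}X_a\\A_a\\0\end{pmatrix}\begin{pmatrix}0&A_b&Y_b\end{pmatrix}
=\begin{pmatrix}0&X_aA_b&X_aY_b\\0&A_aA_b&A_aY_b\\0&0&0\end{pmatrix}.
\end{equation}

\begin{lem}
\label{lem:density}
If $x$ is a sum of $j$ brackets in $L(v,m)$, then $d(x)\le2j$.
\end{lem}
\begin{proof}
By \eqref{eq:product}, each product $ab$ vanishes on a subspace of codimension at most $v$. The matrix $x$ is a signed sum of $2j$ such products, so it vanishes on a subspace of codimension at most $2jv$.
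\end{proof}

\begin{lem}
\label{lem:ideal}
If $A_x\ne0$, then the ideal of $L(v,m)$ generated by $x$ is $L(v,m)$.
\end{lem}
\begin{proof}
First, $L=L(v,m)$ is perfect. Indeed, $\mathfrak{sl}_v(F)$ is perfect. Bracketing it with the $X$-block and the $Y$-block spans these two blocks, and their brackets with each other span the corner.

The elements with zero middle block form a nilpotent ideal $R$, and $L/R\simeq\mathfrak{sl}_v(F)$ is simple. So the ideal $J$ generated by $x$ satisfies $J+R=L$. Then $L/J$ is both perfect and nilpotent, and hence it is zero.
\end{proof}

For the upper bound we use Fillmore's theorem \cite{Fi69} in the following form: a non-scalar square matrix of trace zero over a field is similar to a matrix with zero diagonal.

\begin{lem}
\label{lem:upper}
Let $n$ be a positive integer. Suppose that $m\le2(n-1)v$ and $|F|>\binom{v+1}{2}$. Then every element of $L(v,m)$ is a sum of $n$ brackets.
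\end{lem}
\begin{proof}
Let $x\in L(v,m)$. Conjugation by $\mathrm{diag}(I,g,I)$, with $g\in\mathrm{GL}_v(F)$, is an automorphism of $L(v,m)$. So we may assume that $A_x$ has zero diagonal.

Consider the hyperplane $\sum_i\lambda_i=0$ in $F^v$. Since $v\ge3$, each of the $\binom{v+1}{2}$ equations $\lambda_i=0$ and $\lambda_i=\lambda_j$ cuts out a proper subspace of it. The assumption on $|F|$ ensures that these subspaces do not cover it. So there is an invertible diagonal matrix $D$ of trace zero with distinct diagonal entries. Then $A_x=[D,C]$ for some matrix $C$ with zero diagonal.

Let $a$ have middle block $D$ and all other blocks zero. Let $b$ have
\[
A_b=C,\qquad X_b=-X_xD^{-1},\qquad Y_b=D^{-1}Y_x,\qquad Z_b=0.
\]
By \eqref{eq:product}, the element $x-[a,b]$ is zero outside the corner. Its corner has rank at most $m\le2(n-1)v$, so it is a sum of $n-1$ matrices of rank at most $2v$.

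Any $m\times m$ matrix of rank at most $2v$ can be written as $XY'-X'Y$, with $X,X'$ of size $m\times v$ and $Y,Y'$ of size $v\times m$. By \eqref{eq:product}, the element with this corner and no other non-zero block is a bracket of two elements with zero middle block. So $x$ is a sum of $n$ brackets.
\end{proof}

\subsection{Constructing the two embeddings}

The next two lemmas play the roles of Lemmas~\ref{lem:first} and~\ref{lem:second}.

\begin{lem}
\label{lem:liefirst}
Let $v$ be admissible, let $m\ge0$ and let $0<c<1$. There is a positive integer $t$ with the following properties. The integer $v'=(t+1)v+2m$ is admissible, and for every $m'\ge tm$ there is an embedding $\epsilon:L(v,m)\to L(v',m')$ such that:
\begin{enumerate}
\item $d(\epsilon(x))\ge c\,d(x)$ for all $x$;
\item $\epsilon(x)$ generates $L(v',m')$ as an ideal whenever $x\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
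Since $v\ne0$ in $F$, at least one of any two consecutive values of $t$ makes $v'$ admissible. Choose such a $t$ so large that $(t+1)v/v'\ge c$.

Let $L(v,m)$ act on the direct sum of $t+1$ copies of its natural module $F^m\oplus F^v\oplus F^m$ and $2(m'-tm)$ trivial lines. We regroup the basis into three blocks, of sizes $m',v',m'$.
\begin{itemize}
\item The first consists of the first blocks of $t$ of the copies, and half of the trivial lines.
\item The second consists of the middle blocks of these $t$ copies, and the whole of the remaining copy.
\item The third consists of the last blocks of the $t$ copies, and the other trivial lines.
\end{itemize}
Each $x$ kills the first block and has image in the span of the first two. Its new middle block is the direct sum of $t$ copies of $A_x$ and one copy of $x$, so it has trace zero. Thus we obtain an embedding $\epsilon$ into $L(v',m')$.

We have $\rk(\epsilon(x))=(t+1)\rk(x)$, which gives the first property. If $x\ne0$, then the middle block of $\epsilon(x)$ is non-zero, so Lemma~\ref{lem:ideal} gives the second.
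\end{proof}

\begin{lem}
\label{lem:liesecond}
Let $n$ be a positive integer, let $v$ be admissible, and suppose $m\le2(n-1)v$. There is a positive integer $r$, with $rv$ admissible, and a density-preserving embedding $L(v,m)\to L(rv,rm)$ under which every element becomes a sum of $n$ brackets.
\end{lem}
\begin{proof}
If $F$ is infinite, take $r=1$ and apply Lemma~\ref{lem:upper}.

If $F$ is finite, choose $r$ prime to the characteristic with $|F|^r>\binom{v+1}{2}$, and let $F'$ be the extension of $F$ of degree $r$. Let $L'$ be the algebra $L(v,m)$ formed over $F'$. Fix an $F$-basis of $F'$, and replace each matrix entry by the $r\times r$ matrix of multiplication by that entry. This is an embedding $L'\to L(rv,rm)$ of Lie algebras over $F$. Here the new middle block has trace $\mathrm{Tr}_{F'/F}(\tr A_x)=0$.

On $L(v,m)\subseteq L'$ the embedding is $x\mapsto x\otimes I_r$, so it preserves density. By Lemma~\ref{lem:upper}, every element of $L'$ is a sum of $n$ brackets.
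\end{proof}

\subsection{The bracket width of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
We shall construct a chain $L_1\subseteq L_2\subseteq\cdots$ with $L_j=L(v_j,m_j)$, in which each inclusion ends with an embedding from Lemma~\ref{lem:liefirst}. Its union $L$ is locally finite-dimensional, non-abelian and of countable dimension. A non-zero element of $L$ generates $L_j$ as an ideal of $L_j$ for all large $j$, so $L$ is simple.

An expression for an element as a sum of brackets lies in some $L_j$. So Lemma~\ref{lem:density} gives the following criterion: if $x$ has density greater than $2i$ in every $L_j$ containing it, then $x$ is not a sum of $i$ brackets in $L$.

Suppose first that $n$ is finite. Take any admissible $v_1$, and set $m_1=2(n-1)v_1$. Let $x\in L_1$ have the identity matrix as its corner, the permutation matrix of a $v_1$-cycle as its middle block, and all other blocks zero. Then $d(x)=2n-1$.

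Assume that $m_j\le2(n-1)v_j$ and that $d(x)>2(n-1)$ in $L_j$. To obtain $L_{j+1}$, apply Lemma~\ref{lem:liesecond}, and then apply Lemma~\ref{lem:liefirst} with $m'=tm$. Choose $c$ so close to $1$ that we still have $d(x)>2(n-1)$. The ratio $m/v$ does not increase in either step, so $m_{j+1}\le2(n-1)v_{j+1}$ and the construction continues.

Every element of $L_j$ is a sum of $n$ brackets in $L_{j+1}$. By the criterion, $x$ is not a sum of $n-1$ brackets in $L$. So $L$ has width exactly $n$.

Now suppose that $n=\infty$. Take any admissible $v_1$, and set $m_1=3v_1$. At each stage, let $z_j\in L_j$ have the identity matrix as its corner and all other blocks zero. Its density in $L_j$ is $m_j/v_j$.

Assume that $d(z_i)>2i$ in $L_j$ for all $i\le j$. To obtain $L_{j+1}$, apply Lemma~\ref{lem:liefirst} with $c$ so close to $1$ that these finitely many inequalities persist. Choose $m'\ge tm$ so large that $m'>2(j+1)v'$. Then $d(z_{j+1})>2(j+1)$ as well, and the construction continues.

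By the criterion, $z_i$ is not a sum of $i$ brackets in $L$, for any $i$. So $L$ has infinite width.
\end{proof}

\begin{thebibliography}{LOST10}

\bibitem[BG92]{BG92} J.~Barge and \'E.~Ghys. Cocycles d'Euler et de Maslov. \emph{Math. Ann.} 294 (1992), 235--265.

\bibitem[Br63]{Br63} G.~Brown. On commutators in a simple Lie algebra. \emph{Proc. Amer. Math. Soc.} 14 (1963), 763--767.

\bibitem[BS95]{BS95} Yu.~Bahturin and H.~Strade. Some examples of locally finite simple Lie algebras. \emph{Arch. Math.} 65 (1995), 23--26.

\bibitem[CF10]{CF10} P.-E.~Caprace and K.~Fujiwara. Rank-one isometries of buildings and quasi-morphisms of Kac--Moody groups. \emph{Geom. Funct. Anal.} 19 (2010), 1296--1319.

\bibitem[CFF25]{CFF25} R.~Coulon and F.~Fournier-Facio. First-order theory of torsion-free Tarski monsters. Preprint, 2025.

\bibitem[DKR21]{DKR21} A.~Dubouloz, B.~Kunyavski\u{\i} and A.~Regeta. Bracket width of simple Lie algebras. \emph{Doc. Math.} 26 (2021), 1601--1627.

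\bibitem[Fi69]{Fi69} P.~A.~Fillmore. On similarity and the diagonal of a matrix. \emph{Amer. Math. Monthly} 76 (1969), 167--169.

\bibitem[He69]{He69} I.~N.~Herstein. \emph{Topics in Ring Theory}. University of Chicago Press, 1969.

\bibitem[HP89]{HP89} D.~F.~Holt and W.~Plesken. \emph{Perfect Groups}. Oxford University Press, 1989.

\bibitem[KW73]{KW73} O.~H.~Kegel and B.~A.~F.~Wehrfritz. \emph{Locally Finite Groups}. North-Holland, 1973.

\bibitem[LOST10]{LOST10} M.~W.~Liebeck, E.~A.~O'Brien, A.~Shalev and P.~H.~Tiep. The Ore conjecture. \emph{J. Eur. Math. Soc.} 12 (2010), 939--1008.

\bibitem[LST11]{LST11} M.~Larsen, A.~Shalev and P.~H.~Tiep. The Waring problem for finite simple groups. \emph{Ann. of Math.} 174 (2011), 1885--1950.

\bibitem[Me95]{Me95} U.~Meierfrankenfeld. Non-finitary locally finite simple groups. In \emph{Finite and Locally Finite Groups}, Kluwer, 1995, 189--212.

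\bibitem[Mu07]{Mu07} A.~Muranov. Finitely generated infinite simple groups of infinite commutator width. \emph{Internat. J. Algebra Comput.} 17 (2007), 607--659.

\bibitem[Mu10]{Mu10} A.~Muranov. Finitely generated infinite simple groups of infinite square width and vanishing stable commutator length. \emph{J. Topol. Anal.} 2 (2010), 341--384.

\bibitem[Ni16]{Ni16} N.~Nikolov. Verbal width in anabelian groups. \emph{Israel J. Math.} 216 (2016), 847--876.

\bibitem[NY21]{NY21} N.~Nahlus and Y.~Yang. Projective limits and ultraproducts of nonabelian finite groups. arXiv:2107.09900, 2021.

\bibitem[Ro15]{Ro15} L.~Robert. Nuclear dimension and sums of commutators. \emph{Indiana Univ. Math. J.} 64 (2015), 559--576.

\bibitem[Se18]{Se18} D.~Segal. Remarks on profinite groups having few open subgroups. \emph{J. Comb. Algebra} 2 (2018), 87--101.

\bibitem[Vi98]{Vi98} J.~Villadsen. Simple $C^*$-algebras with perforation. \emph{J. Funct. Anal.} 154 (1998), 110--116.

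\bibitem[ZS81]{ZS81} A.~E.~Zalesski\u{\i} and V.~N.~Sere\v{z}kin. Finite linear groups generated by reflections. \emph{Math. USSR-Izv.} 17 (1981), 477--503.

\end{thebibliography}
\end{document}
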